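\documentclass[prb,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand*{\TTF}{TTF-TCNQ}
\newcommand*{\BS}{(TMTSF)$_2$PF$_6$}
\newcommand*{\aeff}{\alpha_{\rm eff}}

\title{Chain breaks and the photoemission pseudogap of organic
quasi-one-dimensional conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The large pseudogap exponent in photoemission from the Bechgaard salts
has been attributed to defects that cut the chains into bounded
Luttinger liquids. We solve this model for segments of arbitrary lengths
with uniformly distributed offset charges. At zero temperature the
averaged spectrum does not acquire the boundary exponent. It has a finite
Fermi step, which we obtain in closed form. We also prove an upper bound
on the apparent exponent, valid at every temperature and for every length
distribution. For Luttinger parameters $1/3$ and $1/4$, where the boundary
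exponents are $1$ and $3/2$, the bound is $5/8$ and $0.85$, up to an
explicit thermal correction. Chain ends therefore cannot supply the
exponent that was ascribed to them.
\end{abstract}

\maketitle

\section{Introduction}
An interacting one-dimensional (1D) metal is described at low energies as
a Luttinger liquid (LL). Its angle-integrated photoemission intensity
vanishes at the Fermi level as $\omega^\alpha$, where $\omega$ is the
binding energy.\cite{Voit95} The Bechgaard salts do show such a
pseudogap, but the reported exponent of about $1.25$ is much larger than
expected from their bulk properties.\cite{Dardel93,Mattsson97} The
proposed remedy is that surface defects break the chains, so that
photoemission sees the larger exponent $\alpha_B$ of a chain
end.\cite{Eggert96,Voit00,Vescoli00}

Sing {\it et al.}\cite{Sing02} showed by core-level spectroscopy that
cleaved {\BS} does not have an intrinsic surface. They concluded that its
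pseudogap is no unambiguous sign of LL behavior. Their measurements leave
open whether a defective surface could nevertheless display the boundary
exponent, and they suggested the same picture for irradiated {\TTF} as a
subject for further study. In this paper we decide the question within
the model in which it was posed. We calculate the spectrum of the broken
chains exactly and bound the exponent that they can display. The bound
can be tested on data without knowing the defect density or the absolute
intensity.

\section{Bounded Luttinger liquids}
A spin-rotation invariant LL has charge and spin velocities $v_c$, $v_s$
and a charge parameter $K$. We take $0<K\le1$ and $r=v_s/v_c\le1$, and set
$\hbar=k_B=1$. With
\begin{equation}
a=\tfrac14(K^{-1}+K),\qquad g=\tfrac18(K^{-1}-K),
\end{equation}
the bulk and boundary exponents are $\alpha=a-\frac12$ and
$\alpha_B=\alpha+2g=\frac12(K^{-1}-1)$. For $K<1$ an impurity acts at low
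energies as an open end.\cite{Kane92} The Green function of a single open
segment is known,\cite{Fabrizio95,Eggert96,Mattsson97} and the local
crossover from $\alpha$ to $\alpha_B$ has been studied in
detail.\cite{Meden00,Kakashvili06}

Photoemission, however, sums over all positions in many segments. Voit,
Wang, and Grioni\cite{Voit00} expected this average to wash out the
discrete levels and to restore the law $\omega^{\alpha_B}$ of a
semi-infinite chain. On this basis they described the spectra with
$K\approx1/4$--$1/3$, and they called for a closer study of random
impurities. Averages over segment lengths have been worked out for the
structure factor of spin chains.\cite{Haas98,Bohrdt18} For charged
segments, Fogler, Teber, and Shklovskii\cite{Fogler04} showed that
uniformly distributed offset charges give a finite bare density of
charging energies at the Fermi level. We adopt their ensemble. To our
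knowledge the electron spectrum of this ensemble, with its many-body
matrix elements, has not been obtained before, nor has any bound on its
exponent.

A segment of length $L$ has the Hamiltonian\cite{Fabrizio95,Mattsson97}
\begin{equation}\label{H}
H=A(N-\nu)^2+BM^2+\sum_{n\ge1}n\left(\epsilon_c\,b_{nc}^\dagger b_{nc}
+\epsilon_s\,b_{ns}^\dagger b_{ns}\right),
\end{equation}
\begin{equation}
\epsilon_{c,s}=\pi v_{c,s}/L,\qquad A=\epsilon_c/4K,\qquad B=\epsilon_s/4 .
\end{equation}
Here $N=N_\uparrow+N_\downarrow$ and $M=N_\uparrow-N_\downarrow$ are
integers of equal parity, and $A\ge B$. The offset charge $\nu$ contains
$2k_FL/\pi$, the phase shifts of the two defects, and the mean potential
on the segment.

Our model is an ensemble of independent segments (\ref{H}) in equilibrium
at a common chemical potential and temperature $T=1/\beta$. The length
distribution is arbitrary, provided that the averages written below
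exist. At each length, $\nu$ is uniform modulo 2. This last assumption is
the precise form that we give to the washing out of discrete levels, and
we return to it in Sec.~\ref{sec:BS}. As in
Refs.~\onlinecite{Eggert96,Voit00}, we work in the continuum limit.

\section{Calculational details}
Let $I_L(\omega)$ be the electron removal spectrum per unit length of a
segment, averaged over $\nu$. The observed spectrum and its Laplace
transform, the imaginary-time Green function, are
\begin{equation}\label{mix}
I(\omega)=\frac{\langle L\,I_L(\omega)\rangle}{\langle L\rangle},\qquad
G(\tau)=\int_{-\infty}^\infty I(\omega)e^{-\omega\tau}d\omega .
\end{equation}
The brackets denote the average over lengths. With $D=\tau\,d/d\tau$ we
define the apparent exponent at the energy scale $1/\tau$ by
\begin{equation}\label{aeff}
\aeff(\tau)=-D\ln G-1=
\tau\,\frac{\int\omega I(\omega)e^{-\omega\tau}d\omega}
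{\int I(\omega)e^{-\omega\tau}d\omega}-1 .
\end{equation}
For $I\propto\omega^p$ on $\omega>0$ this equals $p$. Discarding the data
above some binding energy can only lower $\aeff$. A Gaussian resolution of
variance $\sigma^2$ lowers it by $\sigma^2\tau^2$. An upper bound on
$\aeff$ therefore applies directly to a broadened spectrum known only up
to some binding energy.

We use the variables
\begin{equation}
s=\epsilon_c\tau/2,\qquad x=A\tau=s/2K,\qquad y=B\tau=rs/2,\qquad t=T\tau,
\end{equation}
and the convex functions
\begin{equation}
w(z)=z\coth z-1,\qquad \phi(z)=w(z)+1-z=\frac{2z}{e^{2z}-1}.
\end{equation}
For $z>0$, $w$ increases and $\phi$ decreases from 1 to 0.

At position $X$, put $u=\pi X/L$. The right-moving spin-up field lowers
$N$ and $M$ by one and displaces each oscillator by an amplitude $f_n$,
where\cite{Fabrizio95,Mattsson97}
\begin{equation}
|f_{nc}|^2=(a+2g\cos2nu)/n,\qquad |f_{ns}|^2=1/2n .
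\end{equation}
Left movers contribute equally. The cross terms oscillate as
$e^{\pm2ik_FX}$ and drop out of the spatial average in the continuum
limit. The thermal average over a mode of energy $\epsilon$ gives
$\exp\{|f_n|^2[\Lambda(\epsilon)-1]\}$, where
\begin{equation}
\Lambda(\epsilon)=e^{-\epsilon\tau}
+\frac{2(\cosh\epsilon\tau-1)}{e^{\beta\epsilon}-1}.
\end{equation}
With a short-distance cutoff, the terms $-1$ sum to the factor
$\epsilon_c^a\epsilon_s^{1/2}(2\sin u)^{2g}$ times a constant independent
of $L$. Changing $N$ and $M$ costs the energy
\begin{equation}\label{w0}
\omega_0=A+B-2A(N-\nu)-2BM .
\end{equation}
Hence the transform of $I_L$ is
\begin{equation}\label{GL}
G_L=\epsilon_c^a\epsilon_s^{1/2}\,F_cF_sF_b\;e^{-x-y}Z ,
\end{equation}
with
\begin{gather}
\ln F_c=a\sum_{n\ge1}\frac{\Lambda(n\epsilon_c)}{n},\qquad
\ln F_s=\frac12\sum_{n\ge1}\frac{\Lambda(n\epsilon_s)}{n},\\
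F_b=\frac2\pi\int_0^{\pi/2}e^{V(u,\tau)}du,\qquad
V=2g\Big[\ln(2\sin u)+\sum_{n\ge1}\frac{\cos2nu}{n}\Lambda(n\epsilon_c)\Big],\\
Z=\frac12\int_0^2d\nu\,\big\langle e^{2x(N-\nu)+2yM}\big\rangle_{\rm th}.
\end{gather}
The last bracket is the thermal average over $N$ and $M$. The
normalization is such that an unbroken chain at $T=0$ has
$G_\infty=\tau^{-1-\alpha}$.

\section{Broken chains at zero temperature}
\subsection{Average over position}
At $T=0$ the mode sums are logarithms. They give $F_c=(1-e^{-2s})^{-a}$,
$F_s=(1-e^{-4y})^{-1/2}$, and $F_b=e^{2gs}{\cal B}(s)$, where
\begin{equation}
{\cal B}(s)=\frac1\pi\int_0^\pi
\left(\frac{\sin^2u}{\sin^2u+\sinh^2s}\right)^g du .
\end{equation}
For $g=0$ this equals 1. For $g>0$ we differentiate and substitute
$\xi=\cot u$:
\begin{equation}
{\cal B}'(s)=-\frac{2g}{\pi}\int_{-\infty}^\infty
\frac{\sinh s\cosh s\;d\xi}{(\cosh^2s+\xi^2\sinh^2s)^{g+1}}
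=-c_g\cosh^{-2g}s,\qquad
c_g=\frac{2\,\Gamma(g+\frac12)}{\sqrt\pi\,\Gamma(g)} .
\end{equation}
Since ${\cal B}(\infty)=0$,
\begin{equation}\label{B}
{\cal B}(s)=c_g\int_s^\infty\cosh^{-2g}z\,dz .
\end{equation}
For $s\to\infty$, $F_b$ tends to $C_g=\Gamma(1+2g)/\Gamma(1+g)^2$.

\subsection{Average over offset charge}
The ground state has even $N$ and $M=0$ for $|N-\nu|<(A+B)/2A$. It has odd
$N$ and $M=\pm1$ for $|N-\nu|<(A-B)/2A$. These intervals fill one period
of $\nu$. The energy (\ref{w0}) therefore has the probability density
\begin{equation}\label{Pi}
\Pi=\frac1{8A}\left(2\cdot{\bf 1}_{[0,\,2A+2B]}+{\bf 1}_{[0,\,2A-2B]}
+{\bf 1}_{[4B,\,2A+2B]}\right),
\end{equation}
where ${\bf 1}$ is the indicator function of an interval. Likewise,
\begin{equation}
Z=\frac{\sinh(x+y)+\cosh2y\,\sinh(x-y)}{2x}
=\frac{\sinh x\cosh^3y-\cosh x\sinh^3y}{x}.
\end{equation}

\subsection{Spectrum and Fermi step}
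We insert these results in Eq.~(\ref{GL}) and use $x=(a+2g)s$. This gives
the exact solution
\begin{equation}\label{R}
R(s)\equiv\frac{G_L}{G_\infty}=\Big(\frac{s}{\sinh s}\Big)^{a}
\Big(\frac{2y}{\sinh2y}\Big)^{1/2}{\cal B}(s)\,
\frac{\sinh x\cosh^3y-\cosh x\sinh^3y}{x}.
\end{equation}
As a check, free electrons ($K=r=1$) give $R=1$. To obtain real
frequencies, we substitute $e^{-2z}$ as the integration variable in
Eq.~(\ref{B}) and expand Eq.~(\ref{GL}):
\begin{gather}
I_L(\omega)=C_g\,\epsilon_c^a\epsilon_s^{1/2}\sum_{n,m\ge0}h_n
\binom{2m}{m}4^{-m}\,\Pi(\omega-n\epsilon_c-m\epsilon_s),\label{IL}\\
\sum_nh_nz^n=(1-z)^{-a}\,{}_2F_1(2g,g;1+g;-z).
\end{gather}

For $A>B$ the term $n=m=0$ gives
$I_L(0^+)=\frac32K\sqrt r\,C_g\epsilon_c^\alpha$. The function $R$ is
continuous and grows as $s^\alpha$, so that
$R\le{\rm const}\,(1+s)^\alpha$. Dominated convergence then gives
$\tau G(\tau)\to I_0$ for $\tau\to\infty$, with
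\begin{equation}\label{step}
I_0=\frac{3K\sqrt r}{2}\,\frac{\Gamma(1+2g)}{\Gamma(1+g)^2}\,
(\pi v_c)^\alpha\,\frac{\langle L^{1-\alpha}\rangle}{\langle L\rangle}.
\end{equation}
By Karamata's Tauberian theorem,\cite{Feller} the mean intensity on
$[0,\omega]$ tends to $I_0$ as $\omega\to0$. Thus the broken chains have a
Fermi step, and its scaling with length involves the {\em bulk} exponent.
For defects placed independently with density $n_d$, and $\alpha<2$, the
last factor in Eq.~(\ref{step}) is $\Gamma(2-\alpha)\,n_d^\alpha$.

The physical reason is simple. An end influences a region of size
$v_c/\omega$. Such regions fill a segment only when $\omega$ has dropped
to the level spacing. There the spectrum is governed by the lowest removal
energy, which the offsets spread evenly down to zero. No energy window is
left for $\omega^{\alpha_B}$.

The loss of intensity at intermediate energies is bounded as well. Let
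$\chi(z)=z+z\coth z$. Equation~(\ref{B}) and Jensen's inequality aside,
all that we need is $F_b\ge1$, which follows from Jensen's inequality
because $V$ has zero mean over $u$, and $Z\ge x^{-1}\sinh x\cosh y$, which
follows from $x\ge y$. These give
\begin{equation}
R\ge\chi(s)^a\,\chi(x)^{-1}(y\coth y)^{1/2}.
\end{equation}
The function $\chi\ge1$ increases and $\chi(z)/z$ decreases, so
$\chi(s)/\chi(x)\ge\min(1,2K)$. For $a<1$ we use in addition
$\chi(s)\le2s\coth s\le(4/r)\,y\coth y$, together with $a\ge\frac12$ and
$y\coth y\ge1$. After averaging over lengths we obtain, for all $\tau$,
\begin{equation}\label{lower}
\frac{G(\tau)}{G_\infty(\tau)}\ge\min(1,2K)\,(r/4)^{\max(0,\,1/2-\alpha)} .
\end{equation}
At $K=1/4$, for instance, no distribution of lengths can reduce $G$ below
half of its value in the unbroken chain.

\section{Apparent exponent at any temperature}
\subsection{Upper bound}
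Our main result is the following. {\em For every length distribution,
every temperature, every $r\le1$, and all $0<\tau\le\beta/2$,}
\begin{equation}\label{main}
\aeff(\tau)\le\bar\alpha(K)+\tfrac52(T\tau)^2,\qquad
\bar\alpha(K)=\tfrac12+\sup_{s>0}\big[a\phi(s)-\phi(s/2K)\big].
\end{equation}

This is equivalent to $DG+(1+\bar\alpha+\frac52t^2)G\ge0$, which is linear
in $G$. It therefore suffices to prove it for a single length. Since
$\bar\alpha$ is nonincreasing in $K$, the bound also holds for mixtures
with different velocities and different $K$, if the smallest $K$ is used.
We treat $T>0$; zero temperature follows as a limit. The proof estimates
the factors of Eq.~(\ref{GL}) in turn. It twice uses Chebyshev's integral
inequality: two functions that are monotone in the same sense have a
nonnegative covariance.

\subsection{Oscillators and chain ends}
We have $-\partial_\tau\Lambda=\epsilon Q$, where
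\begin{equation}
0\le Q(\epsilon)=\frac{\sinh\epsilon(\beta/2-\tau)}{\sinh(\epsilon\beta/2)}
\le e^{-\epsilon\tau}.
\end{equation}
Summing the geometric series gives
\begin{equation}\label{osc}
-D\ln F_c\le a\phi(s),\qquad -D\ln F_s\le\tfrac12\phi(2y).
\end{equation}

For the end factor we write $-\partial_\tau V=2g\epsilon_c\,\kappa(u,\tau)$
with $\kappa=\sum_nQ(n\epsilon_c)\cos2nu$. Let $\cal T$ be the time at
which a standard Brownian motion started at $\tau$ leaves $(0,\beta/2)$.
Then $Q(\epsilon)$ is the expectation of $e^{-\epsilon^2{\cal T}/2}$
restricted to exits at 0, since both solve $f''=\epsilon^2f$ with boundary
values 1 and 0. Hence $\kappa$ is a positive superposition of the series
$\sum_{n\ge1}\rho^{n^2}\cos2nu$ with $0<\rho<1$. Each of these decreases
on $0\le u\le\pi/2$, by Jacobi's product\cite{WW}
\begin{equation}
1+2\sum_{n\ge1}\rho^{n^2}\cos2nu=\prod_{n\ge1}(1-\rho^{2n})
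(1+2\rho^{2n-1}\cos2u+\rho^{4n-2}).
\end{equation}
So $-\partial_\tau V$ is nonincreasing in $u$, and its mean over $u$
vanishes. Since $V(u,0^+)=0$, integration over $\tau$ shows that $e^V$ is
nondecreasing in $u$. Chebyshev's inequality then gives
$\int e^V(-\partial_\tau V)\,du\le0$, that is,
\begin{equation}\label{ends}
-D\ln F_b\le0 .
\end{equation}

\subsection{Charge and spin quantum numbers}
We now show, for any $A\ge B>0$, that
\begin{equation}\label{Zb}
D\ln Z\ge w(x)+\tfrac12w(2y)-\tfrac52t^2 .
\end{equation}
Let $j=e,o$ label even and odd parity. With sums over $M$ of parity $j$,
define
\begin{equation}
\zeta_j=\sum_Me^{-\beta BM^2},\qquad
m_j=\zeta_j^{-1}\sum_Me^{-\beta BM^2}\cosh2yM .
\end{equation}
The statistical weight of $N$ is $W_N(\nu)=\zeta_je^{-\beta A(N-\nu)^2}$,
where $j$ is the parity of $N$. Put $W=\sum_NW_N$. The functions
\begin{equation}
p_e(q)=\frac{W_0(q)}{W(q)},\qquad p_o(q)=\frac{W_1(1-q)}{W(1-q)}
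\end{equation}
are even and lie between 0 and 1. Combining the sum over $N$ with the
integral over $\nu$ gives
\begin{equation}
2Z=m_eP_e+m_oP_o,\qquad P_j=\int_{-\infty}^\infty p_j(q)e^{2xq}dq .
\end{equation}
The masses $\mu_j=\int p_j\,dq$ add up to 2. We write $\mu_ex=x+\delta$
and $\mu_ox=x-\delta$, and we put $\lambda=\ln(\zeta_e/\zeta_o)$.

{\em (i) The even term is the larger one.} By Poisson summation,
$\zeta_em_e$ and $\zeta_om_o$ equal a common factor times
$\vartheta_3(\pi t/2)$ and $\vartheta_4(\pi t/2)$, with nome
$e^{-\pi^2/4\beta B}$. Let ${\cal K}$ be the corresponding quarter period
and $k'$ the complementary modulus. The standard relations\cite{WW} give
\begin{equation}
m_e/m_o={\rm dn}({\cal K}t),\qquad
e^{-\lambda}=\sqrt{k'}={\rm dn}({\cal K}/2).
\end{equation}
In particular $\lambda\ge0$. On $[0,{\cal K}/2]$ we have
${\rm dn}^2\ge k'$, and so
$(\ln{\rm dn})''=k'^2/{\rm dn}^2-{\rm dn}^2\le0$. Concavity yields
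\begin{equation}\label{mm}
m_e/m_o\ge e^{-2t\lambda}.
\end{equation}

Next we substitute $\nu=\frac12+(\lambda+h)/2\beta A$. Then
$W_N\propto\exp[-\beta AN(N-1)+2\lambda\lfloor N/2\rfloor+hN]$. Pairing
$N$ with $1-N$ gives $W_0/W=e^{-h/2}/\Xi(h)$ and $W_1/W=e^{h/2}/\Xi(h)$,
where
\begin{equation}
\Xi(h)=2\sum_{n\ge1}e^{-\beta An(n-1)}
\cosh\big[(n-\tfrac12)h+2\lambda\lfloor n/2\rfloor\big].
\end{equation}
For $h\ge0$ we have $\Xi(h)\ge\Xi(-h)$ term by term. Since
$2x\nu=x+t(\lambda+h)$,
\begin{equation}\label{PP}
e^{-t\lambda}P_e-e^{t\lambda}P_o=\frac{e^x}{\beta A}\int_0^\infty
\sinh\big[(\tfrac12-t)h\big]
\left[\frac1{\Xi(-h)}-\frac1{\Xi(h)}\right]dh\ge0 .
\end{equation}
Equations (\ref{mm}) and (\ref{PP}) give $m_eP_e\ge m_oP_o$. At $t=0$,
Eq.~(\ref{PP}) also gives $\mu_e\ge\mu_o$, so that $\delta\ge0$.

{\em (ii) Growth of each term.} Define $q(U)$ for $0\le U<\mu_j/2$ by
$\int_0^{q(U)}p_j=U$. Because $p_j\le1$, we have $q'\ge1$ and $q\ge U$.
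Now $P_j=2\int\cosh(2xq)\,dU$, so $D\ln P_j$ is the mean of
$2xq\tanh2xq$ over $U$ with weight $\cosh2xq$. Replacing the averaged
function by $2xU\tanh2xU$ can only lower this mean. The ratio
$\cosh2xq/\cosh2xU$ is nondecreasing in $U$. By Chebyshev's inequality,
replacing the weight by $\cosh2xU$ can only lower it again. The remaining
mean equals $w(\mu_jx)$. Thus
\begin{equation}\label{DP}
D\ln P_e\ge w(x+\delta),\qquad D\ln P_o\ge w(x-\delta).
\end{equation}
Similarly, $D\ln m_j$ is a weighted mean of $2yM\tanh2yM$, so that
\begin{equation}\label{Dm}
D\ln m_e\ge0,\qquad D\ln m_o\ge2y\tanh2y .
\end{equation}

{\em (iii) Size of $\delta$.} Keeping only $W_0$ and $W_1$ in $W$ gives
$p_o(q)\le[1+e^{\lambda-\beta A(1-2|q|)}]^{-1}$. Integration gives
$\beta A\mu_o\le\ln(1+e^{\beta A-\lambda})$. The inequality
$(2n+1)^2\ge1+(2n)^2$ for $n\ge0$ implies $e^{-\lambda}\le2e^{-\beta B}$.
With $A\ge B$ we find
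\begin{equation}\label{delta}
\delta=t\beta A(1-\mu_o)\ge-t\ln\big(e^{-\beta A}+e^{-\lambda}\big)
\ge y-t\ln3 .
\end{equation}

{\em (iv) Combination.} Put $Y_j=D\ln(m_jP_j)-w(x)-\frac12w(2y)$.
Equations (\ref{DP}) and (\ref{Dm}) and the convexity of $w$ give
\begin{equation}\label{sum}
Y_e+Y_o\ge2y\tanh2y-w(2y)=1-\frac{4y}{\sinh4y}\ge0 .
\end{equation}
Convexity, $x\ge y$, $\delta\ge0$, and Eq.~(\ref{delta}) also give
\begin{equation}
w(x+\delta)-w(x)\ge w(y+\delta)-w(y)\ge w(2y)-w(y)-w'(2y)\,t\ln3 .
\end{equation}
With $z=2y$ it follows that
\begin{equation}
Y_e\ge\tfrac12\big(1-z/\sinh z\big)-w'(z)\,t\ln3 .
\end{equation}
We have $w'\le1$ because $\phi$ decreases. The expansion
$w=\sum_{n\ge1}2z^2/(z^2+\pi^2n^2)$ gives $w'\le2z/3$. Therefore
\begin{equation}
1-\frac z{\sinh z}\ge\frac{z^2}{6+z^2}
\ge\frac14\min\Big(1,\frac{4z^2}9\Big)\ge\frac14w'(z)^2 .
\end{equation}
Minimizing the resulting quadratic in $w'$ gives
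$Y_e\ge-2(t\ln3)^2\ge-\frac52t^2$.

Finally let $\pi_j=m_jP_j/2Z$. By (i), $0\le\pi_e-\pi_o\le1$. Together
with Eq.~(\ref{sum}) this yields
\begin{equation}
\pi_eY_e+\pi_oY_o=\pi_o(Y_e+Y_o)+(\pi_e-\pi_o)Y_e\ge-\tfrac52t^2,
\end{equation}
which is Eq.~(\ref{Zb}).

We now insert Eqs.~(\ref{osc}), (\ref{ends}), and (\ref{Zb}) in
Eq.~(\ref{GL}). Using $\phi(z)=w(z)+1-z$, we obtain for a single length
\begin{equation}\label{single}
\aeff\le\tfrac12+a\phi(s)-\phi(x)+\tfrac52t^2 .
\end{equation}
Since $x=s/2K$, this proves Eq.~(\ref{main}).

\subsection{Optimal bound and explicit values}
At $T=0$ we can replace Eq.~(\ref{ends}) by the exact derivative of
$F_b$. This gives
\begin{equation}\label{opt}
\aeff\le\tfrac12+\sup_{s>0}
\Big[a\phi(s)-\phi(s/2K)-2gs-s\,\frac{{\cal B}'(s)}{{\cal B}(s)}\Big].
\end{equation}
No smaller bound depending only on $K$ exists. Indeed, for a single length
and $r\to0$ we have $Z\to x^{-1}\sinh x$, and every estimate entering
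Eq.~(\ref{opt}) becomes an equality.

The simpler quantity $\bar\alpha$ is easily estimated. For $K\ge1/2$ the
bracket in Eq.~(\ref{main}) is negative and tends to zero, so
$\bar\alpha=1/2$.

For $K=1/3$ put $z=e^s$ and use $s\le\sinh s$. Wherever the bracket is
positive, it obeys
\begin{equation}
\frac{s\,(5z^2-4z-4)}{3(z^2-1)(z^2+z+1)}
\le\frac{5z^2-4z-4}{6z(z^2+z+1)}\le\frac18 .
\end{equation}
The last inequality is equivalent to $(z-3)^2(3z+1)\ge2z-7$. This is
obvious for $z\le7/2$, and for larger $z$ the left side exceeds $2(z-3)$.
Hence $\bar\alpha(1/3)\le5/8$.

For $K\le1/4$ we use $\phi(s)-\phi(2s)=2s/(e^{2s}+1)\le0.28$. The constant
follows by bounding $e^z$ below by its tangent at $z=1.275$. Convexity
gives $\phi(2s)-\phi(s/2K)\le(1/2K-2)\,[\phi(s)-\phi(2s)]$. Since $a\ge1$,
\begin{equation}
\bar\alpha(K)\le\alpha+0.14/K-0.28\qquad(K\le1/4).
\end{equation}
These values are collected in Table~\ref{tab}. Each bound also holds for
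all larger $K$.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccccc}
$K$ & $1/2$ & $1/3$ & $1/4$ & $0.23$ & $1/5$\\ \hline
bulk exponent $\alpha$ & 0.125 & 0.33 & 0.56 & 0.64 & 0.80\\
boundary exponent $\alpha_B$ & 0.5 & 1 & 1.5 & 1.67 & 2\\
upper bound on $\bar\alpha$ & 0.5 & 0.625 & 0.85 & 0.98 & 1.22
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}Bulk and boundary exponents compared with the bound on
the apparent exponent of broken chains. At finite temperature,
$\frac52(T\tau)^2$ is to be added to the last row.}
\end{table}

\section{Organic charge-transfer salts}
\subsection{\TTF}
The charge transfer in {\TTF} is incommensurate. Segments of different
lengths therefore have offsets spread over the whole period, and our
ensemble is the natural one. If irradiation does nothing but cut the
chains, two effects on the angle-integrated spectrum follow at $T=0$.

First, Eq.~(\ref{R}) gives $R=1-c_gs+O(s^2)$. For $\alpha\le1$ we have
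$|R-1|\le{\rm const}\,s$, so the expansion may be averaged over lengths.
With $n_d=1/\langle L\rangle$ the result is
\begin{equation}
\frac{G}{G_\infty}=1-E_d\tau+o(\tau),\qquad
E_d=\sqrt\pi\,\frac{\Gamma(g+\frac12)}{\Gamma(g)}\,v_cn_d .
\end{equation}
To this order the smoothed spectrum shifts rigidly to higher binding
energy by $E_d$, whatever the shape of the length distribution. Second,
the Fermi step (\ref{step}) appears, and it grows as $n_d^\alpha$ for
independently placed defects.

The shift of about 50\,meV observed by Sing {\it et al.}\cite{Sing02} has
the sign of $E_d$. It was measured at fixed momentum, so we do not attempt
a quantitative comparison. A low-temperature, angle-integrated measurement
that violates Eq.~(\ref{lower}) would point to damage other than chain
cutting.

\subsection{\BS}\label{sec:BS}
The thermal spectrum of a chain end has
$G\propto(\sin\pi t)^{-1-\alpha_B}$, and therefore
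$\aeff=(1+\alpha_B)\pi t\cot\pi t-1$. For $t\le0.1$ this exceeds $0.93$ at
$K=1/3$ and $1.41$ at $K=1/4$. Equation~(\ref{main}) allows at most $0.65$
and $0.88$, respectively. The boundary spectrum used in
Ref.~\onlinecite{Voit00} is thus not the spectrum of any ensemble of
broken chains with uniform offsets.

For the value $K\approx0.23$ inferred from optical data,\cite{Schwartz98}
the apparent exponent stays below 1 at $T=0$. An apparent exponent of
$1.25$ at $t\le0.1$ would require $K<1/5$. We have not reanalyzed the
measured spectra. Equation~(\ref{aeff}) gives the quantity to be evaluated
for such a test.

The filling of {\BS} is commensurate, so uniform offsets are an assumption
about its defects. It need not hold exactly. If the density of $\nu$ is
within a factor $1\pm\eta$ of uniform, then so are $I$ and $G$ relative to
their values above. For example, a Gaussian potential on the segment with
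standard deviation $2A$ gives $\eta\le2\sum_{n\ge1}e^{-\pi^2n^2/2}<0.02$.

A deeper pseudogap is possible if the model is changed. Suppose that the
offsets are locked, so that $\nu$ always lies at least $d$ above the
nearest point at which the ground state loses an electron. Removal at
$T=0$ then costs at least $2Ad$. Only segments longer than
$\pi v_cd/2K\omega$ contribute below $\omega$, and for independently
placed defects these are exponentially rare. This is the charge analog of
the spin pseudogap described by Haas.\cite{Haas98}

Alternatively, an extra charging energy may replace $A$ by $A+E_C$. Our
proof of Eq.~(\ref{single}) used only $A\ge B$, so in this case
\begin{equation}
\aeff\le1+\alpha+\tfrac52t^2 .
\end{equation}
At $T=0$ this bound is approached by long segments. For $L\to\infty$,
Eq.~(\ref{GL}) becomes $G_\infty(1-e^{-2E_C\tau})/2E_C\tau$, which means
$I\propto\omega^{1+\alpha}$ for $\omega<2E_C$. The case $\alpha=0$ is the
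familiar linear anomaly of metal grains.\cite{Zeller69}

Both mechanisms already produce a pseudogap at $K=1$. So can extrinsic
losses of the photoelectron\cite{Joynt99} and the Coulomb interaction
between segments.\cite{Fogler04} A large exponent from any of these
sources would not measure $\alpha_B$.

\section{Conclusion}
We have calculated the angle-integrated photoemission spectrum of a
Luttinger liquid cut into segments with uniformly distributed offset
charges. The spectrum has a Fermi step at zero temperature. Its apparent
exponent obeys the bound (\ref{main}) at every temperature and for every
length distribution, and Eq.~(\ref{opt}) is the optimal bound at zero
temperature. Sing {\it et al.} found that the pseudogap of {\BS} does not
establish Luttinger liquid behavior. We find that, for the couplings
proposed for this material, the bounded Luttinger liquid does not yield
the exponent it was introduced to explain. These results hold for
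independent segments in the continuum limit. Partially transmitting
defects, lattice corrections, and angle-resolved line shapes are not
covered.

\end{document}
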